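\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{bbm,cite}

\numberwithin{equation}{section}

\newcommand{\Id}{\mathbbm{1}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Z}{\mathbbm{Z}}
\newcommand{\R}{\mathbbm{R}}
\newcommand{\Pb}{\mathbbm{P}}
\newcommand{\Ex}{\mathbbm{E}}
\newcommand{\dx}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Af}{\mathcal{A}_1}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathrm{i}}
\newcommand{\resc}{\mathrm{resc}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title{A short proof of Airy$_1$ fluctuations in the discrete TASEP with periodic initial configurations}
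\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle \sloppy

\begin{abstract}
We consider the discrete-time TASEP with sequential update, started from $d\Z$ with $d\geq 2$. Borodin, Ferrari and Pr\"ahofer proved that the rescaled particle positions converge to the Airy$_1$ process. We give a short, self-contained proof of their theorem, for every $d$ and every jump probability. The extended kernel comes from one identity between finite matrices, with no point process and no orthogonalization. We then integrate along a level curve of $|w^{d-1}(1-w)|$, on which one convexity inequality yields both the convergence of the kernel and its tail bound.
\end{abstract}

\section{Introduction}
In the totally asymmetric simple exclusion process (TASEP) with \emph{sequential update}, particles occupy distinct sites of $\Z$ and time is discrete. During a time step the particles are visited from right to left. Each tosses a coin with success probability $p\in(0,1)$, and on success it advances by one site, unless that site is still occupied.

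After a long time $t$ the position of a particle fluctuates on the scale $t^{1/3}$, with a law that remembers the geometry of the initial configuration. A step leads to the GUE Tracy-Widom distribution~\cite{Jo00}. For the continuous-time TASEP started from $2\Z$, Sasamoto~\cite{Sas05} found a different limit, the Airy$_1$ process $\Af$, whose marginals are of GOE type~\cite{FS05}; see also~\cite{BFPS07}. Borodin, Ferrari and Pr\"ahofer~\cite{BFP07} proved that the finite-dimensional distributions of the sequential TASEP converge to those of $\Af$ for each initial configuration $d\Z$, $d\geq 2$. This is Theorem~\ref{ThmMain} below, and our purpose is to give a simpler proof of it.

The proof in~\cite{BFP07} has an algebraic and an analytic half. The first starts from the determinantal transition probability of~\cite{Sch97,RS05}, lifts it to a signed point process on triangular arrays~\cite{Sas05,BFPS07}, applies a theorem of Eynard-Mehta type~\cite{BR05}, and solves a biorthogonalization problem. The resulting kernel is a sum over $d-1$ roots of a polynomial. The second half constructs a contour that is good for all these roots, and then treats bounded arguments, moderate deviations and large deviations separately.

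More general methods have appeared since. Matetski, Quastel and Remenik~\cite{MQR21} solved the biorthogonalization for general initial data in continuous time by means of hitting times of a random walk, and their formula can be checked against the Kolmogorov equation~\cite{NQR20}. Formulas of this type for the sequential update are in~\cite{Ara20,MR23,BLSZ23}, and~\cite{Ara20} proves pointwise convergence of the kernels at density $1/2$. Liu and Tripathi~\cite{LT26}, extending an identity of Baik, Liao and Liu, derive the path-integral formula of~\cite{MQR21} directly from a finite determinant. With any of these formulas, the uniform estimates needed for Theorem~\ref{ThmMain} remain to be done. A different route is the convergence of the Sepp\"al\"ainen-Johansson model, which is closely tied to the sequential TASEP (see~\cite{RVV26}), to the directed landscape~\cite{DV21}. It gives far more, but rests on the theory of the Airy line ensemble and of the landscape.

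We use none of these results. Besides elementary complex analysis and linear algebra, we need only Hadamard's inequality and the contour integral for the Airy function.

\vspace{1em} \emph{New features}.
On the algebraic side, we compute the distribution function of $N$ consecutive particles by induction on time, directly in the infinite system. It is an $N\times N$ determinant, and the matrix identity (\ref{eqKey}) turns it into the determinant of the extended kernel. The main part of the kernel appears as a single residue, so the $d-1$ roots never have to be distinguished.

On the analytic side, we integrate over a level curve of $|g|$, where $g(w)=w^{d-1}(1-w)$. On this curve the modulus of the factor raised to the power $t$ is a function of $|w|$ alone, and the inequality between arithmetic and geometric means shows that this function is almost monotone. The resulting estimate holds on the whole contour and for all relevant arguments of the kernel. No contour is cut into pieces, and there are no separate regimes of deviations.

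\vspace{1em} \emph{Borrowed ideas}.
Lemma~\ref{LemDet} is a summed form of the formula of~\cite{Sch97,RS05}. Such sums occur in~\cite{NS04,RS05,LT26}, and our verification is modelled on that of Lemma~3.1 in~\cite{BFP07}. The work closest to Section~\ref{SectKernel} is~\cite{LT26}, where the matrix is also split into the contributions of two poles, one of them triangular. Our form $\Lambda$ plays the role of the characteristic function used there. The level curves of $|g|$ carry the Bethe roots of the TASEP on a ring, and are central to the asymptotic analysis of Baik and Liu~\cite{BL18}. The relation $g(v)=g(w)$, the identity (\ref{eqStewart}) and the use of a level-dependent conjugation before Hadamard's inequality are all in~\cite{BFP07}. There (\ref{eqStewart}) and a related monotonicity serve to compare the roots along a different curve.

\vspace{1em} \emph{Outline}.
Section~\ref{SectModel} contains the definitions and the two theorems. The $N\times N$ determinant is obtained in Section~\ref{SectDet} and the kernel in Section~\ref{SectKernel}. In Section~\ref{SectAsympt} we take the limit.

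\section{Model and results}\label{SectModel}
Fix an integer $d\geq 2$ and $p\in(0,1)$, and let $q=1-p$. Particle $n\in\Z$ starts at $x_n(0)=-d(n-1)$. Given independent Bernoulli($p$) variables $\omega_{n,t}$, the sequential update reads
\[
x_n(t+1)=\min\{x_n(t)+\omega_{n,t},\,x_{n-1}(t+1)-1\}.
\]
Let $J_n(t)=x_n(t)-x_n(0)\geq 0$ be the number of jumps of particle $n$, and put $z_n(t)=J_n(t)-(d-1)n$. Then $z_n(t)$ is non-increasing in $n$ and tends to $+\infty$ as $n\to-\infty$. Iterating the update rule in $n$ gives
\begin{equation}\label{eqDyn}
z_n(t+1)=\min_{k\leq n}\{z_k(t)+\omega_{k,t}\},
\end{equation}
which defines the infinite system. The law of $(J_n(t))_{n\in\Z}$ is invariant under shifts of $n$.

Throughout the paper,
\begin{equation}
f(w)=q+pw,\qquad g(w)=w^{d-1}(1-w),\qquad \theta=1-1/d.
\end{equation}
On the circle $|1-v|=1/d$ we have $|v|\geq\theta$, hence $|g(v)|\geq g(\theta)$. By Rouch\'e's theorem, $g$ takes each value of modulus less than $g(\theta)$ exactly once inside this circle. Therefore the conditions
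\begin{equation}\label{eqV}
g(v)=g(w),\qquad |1-v|<1/d
\end{equation}
define an analytic function $v=v(w)$ on
\[
\Omega=\{w:\ |w|<\theta,\ |g(w)|<g(\theta)\}.
\]
It satisfies $|v|>\theta$ and $|f(v)-1|<1/2$, and $1-v=g(w)/v^{d-1}$ has a zero of order $d-1$ at $w=0$. For $d=2$ it is $v=1-w$.

\begin{thm}\label{ThmKernel}
Let $n_1<\ldots<n_m$ and $a_1,\ldots,a_m$ be integers, and let $E$ be the finite set of pairs $(n_k,x)$ with $x\in\Z$ and $(d-1)(n_k-n_m)<x\leq a_k$. Then
\begin{equation}\label{eqFinite}
\Pb\Big(\bigcap_{k=1}^m\{J_{n_k}(t)\geq a_k\}\Big)=\det(\Id-K)_{\ell^2(E)},
\end{equation}
where $K=-\phi+K_0$ and, with $v=v(w)$,
\begin{align}
\phi(n,x;n',x')&=\Id(n<n')\,\Res_{w=0}\ g(w)^{n-n'}w^{x'-x-1},\label{eqPhi}\\
K_0(n,x;n',x')&=\Res_{w=0}\ \frac{f(w)^t}{f(v)^t}\,g(w)^{n-n'}\,\frac{v^{x'-1}}{w^{x}}.\label{eqK0}
\end{align}
\end{thm}
This is Theorem~2.1 of~\cite{BFP07} in other variables, see Remark~\ref{RemCompare}. The limit process and the scaling are exactly those of~\cite{BFP07}.

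\begin{defin}[The Airy$_1$ process]
With $\tau=u'-u$, let
\begin{equation}\label{eqKF1}
K_{\mathrm{F}_1}(u,s;u',s')=-\frac{e^{-(s-s')^2/(4\tau)}}{\sqrt{4\pi\tau}}\Id(\tau>0)
+\Ai(s+s'+\tau^2)\,e^{\tau(s+s')+2\tau^3/3}.
\end{equation}
For $u_1<\ldots<u_m$, the probability that $\Af(u_k)\leq s_k$ for $k=1,\ldots,m$ is the Fredholm series
\begin{equation}\label{eqAiry1}
\sum_{r\geq 0}\frac{(-1)^r}{r!}\sum_{k_1,\ldots,k_r=1}^m\int_{s_{k_1}}^\infty\!\dx\sigma_1\cdots\int_{s_{k_r}}^\infty\!\dx\sigma_r\,
\det\big[K_{\mathrm{F}_1}(u_{k_i},\sigma_i;u_{k_j},\sigma_j)\big]_{i,j=1}^r.
\end{equation}
\end{defin}

\noindent\textbf{Scaling limit}. Set
\begin{equation}
\lambda=\frac{p(d-1)}{d-p},\qquad \kappa=\frac{(2pq)^{1/3}(d(d-1))^{2/3}}{d-p},\qquad \mu=-\frac{2\kappa^2}{d-1}.
\end{equation}
The constant $\lambda$ is the speed of the particles. The rescaled process is
\begin{equation}\label{eqRescaled}
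X_t(u)=\frac{x_{n(u,t)}(t)-\mu ut^{2/3}}{-\kappa t^{1/3}},\qquad
n(u,t)=\Big\lfloor\frac{\lambda t-\mu ut^{2/3}}{d}\Big\rfloor.
\end{equation}

\begin{thm}[Borodin, Ferrari, Pr\"ahofer]\label{ThmMain}
For every $d\geq 2$ and $p\in(0,1)$, all $u_1<\ldots<u_m$ and all $s_1,\ldots,s_m\in\R$,
\begin{equation}
\lim_{t\to\infty}\Pb\Big(\bigcap_{k=1}^m\{X_t(u_k)\leq s_k\}\Big)=\Pb\Big(\bigcap_{k=1}^m\{\Af(u_k)\leq s_k\}\Big).
\end{equation}
\end{thm}

\section{Determinantal formula}\label{SectDet}
Let $h_{i,b}(w)=(1-w)^{i-1}w^{-b}$. These functions satisfy
\begin{equation}\label{eqRel}
f\,h_{i,b}=q\,h_{i,b}+p\,h_{i,b-1},\qquad h_{i,b+1}=h_{i,b}+h_{i+1,b+1}.
\end{equation}

\begin{lem}\label{LemDet}
For integers $0\geq b_1\geq\ldots\geq b_N$,
\begin{equation}\label{eqDet}
\Pb\Big(\bigcap_{n=1}^N\{z_n(t)\geq b_n\}\Big)
=\det\bigg[\frac{-1}{2\pi\I}\oint_{|w|=2}\dx w\,h_{i,b_i}(w)\frac{f(w)^t}{g(w)^j}\bigg]_{i,j=1}^N,
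\end{equation}
the circle being oriented anticlockwise.
\end{lem}
\begin{proof}
For any $b\in\Z^N$, denote the left side by $U_t(b)$ and the right side by $D_t(b)$. Call $b$ ordered if it satisfies the hypothesis. We use induction on $t$.

At $t=0$ the integrand is $(1-w)^{i-j-1}w^{z_j(0)-b_i}$. If $b_n\leq z_n(0)$ for all $n$, the exponent of $w$ is non-negative for $i\geq j$. The matrix is then upper triangular with unit diagonal, and $D_0(b)=1$. If $b_n>z_n(0)$ for some $n$, the integrand is $\Or(w^{-2})$ at infinity whenever $i\leq n\leq j$. The first $n$ rows are then supported in $n-1$ columns, and $D_0(b)=0$. In both cases $D_0(b)=U_0(b)$.

Let $b$ be ordered and $\omega=(\omega_{1,t},\ldots,\omega_{N,t})$. For $k\leq 0$ we have $z_k(t)\geq 0\geq b_1$. So by (\ref{eqDyn}), $z_n(t+1)\geq b_n$ for all $1\leq n\leq N$ if and only if $z_n(t)+\omega_{n,t}\geq b_n$ for all $1\leq n\leq N$. This gives the first of the equations
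\[
U_{t+1}(b)=\Ex\, U_t(b-\omega),\qquad D_{t+1}(b)=\Ex\, D_t(b-\omega).
\]
The second follows from (\ref{eqRel}) and linearity in each row.

It remains to see that $U_t(b')=D_t(b')$ for $b'\in b-\{0,1\}^N$. If $b'$ is not ordered, there is an $n$ with $b'_n+1=b'_{n+1}=b_n$. Raise $b'_n$ by one. This does not change $U_t$, because $z_n(t)\geq z_{n+1}(t)$. It does not change $D_t$, because by (\ref{eqRel}) it adds row $n+1$ to row $n$. The new vector is still in $b-\{0,1\}^N$. After at most $N$ such steps it is ordered, and the induction hypothesis applies.
\end{proof}

\section{Reduction to the kernel}\label{SectKernel}
\begin{proof}[Proof of Theorem~\ref{ThmKernel}]
Put $\hat a_k=a_k-(d-1)n_k$, so that the $k$th condition is $z_{n_k}(t)\geq\hat a_k$. Both sides of (\ref{eqFinite}) are invariant under a common shift of the $n_k$. We may thus assume that $n_1\geq 1$ and that all $\hat a_k\leq 0$. Let $n_0=0$ and $N=n_m$.

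\medskip\noindent\emph{Notation.}
For $\xi=(n,x)$ let $r(\xi)=(d-1)n-x$ and
\[
e_\xi(w)=g(w)^nw^{-x}=(1-w)^nw^{r(\xi)},\qquad e^*_\xi(w)=\frac{1}{w\,e_\xi(w)}.
\]
The points of $E$ with $n=n_k$, which we call level $k$, are those with $-\hat a_k\leq r(\xi)<(d-1)N$. For a polynomial $h$ and a function $\psi$ meromorphic at $1$, define
\[
\langle h,\psi\rangle=-\Res_{w=1}\,h(w)\psi(w),\qquad
\Lambda(h,\psi)=\Res_{w=0}\,h(w)\frac{f(w)^t}{f(v)^t}\psi(v),
\]
where $v=v(w)$. With $T=\Id+\phi$ and $\xi'=(n',x')$, the definitions (\ref{eqPhi}) and (\ref{eqK0}) become
\begin{equation}\label{eqTK}
T(\xi,\xi')=\Id(n\leq n')\Res_{w=0}\,e_\xi e^*_{\xi'},\qquad K_0(\xi,\xi')=\Lambda(e_\xi,e^*_{\xi'}).
\end{equation}
The matrix $T$ is triangular with unit diagonal. Write $\equiv$ for congruence of polynomials modulo $w^{(d-1)N}$. Since $1-v$ has a zero of order $d-1$ at $w=0$, counting orders of poles gives:
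\begin{itemize}
\item[(a)] $\langle h,\psi\rangle$ and $\Lambda(h,\psi)$ depend on $\psi$ only through its principal part at $1$.
\item[(b)] If $h\equiv 0$, then $\Res_{w=0}\,he^*_{\xi'}=0$ for all $\xi'\in E$, and $\Lambda(h,\psi)=0$ whenever the pole of $\psi$ at $1$ has order at most $N$.
\end{itemize}
Moreover, expanding $h/(1-w)^{n_k}$ in powers of $w$ gives:
\begin{itemize}
\item[(c)] A polynomial $h$ divisible by $w^{-\hat a_k}$ is congruent to a linear combination of the $e_\xi$ with $\xi$ in level $k$.
\end{itemize}

\noindent\emph{Ordered thresholds.}
Assume that $\hat a_1\geq\ldots\geq\hat a_m$. For $n_{k-1}<i\leq n_k$ put $b_i=\hat a_k$ and $h_i=h_{i,b_i}$. As $z_n(t)$ is non-increasing in $n$, our probability is the one in (\ref{eqDet}). Taking the residues at $1$ and $0$, and using $g(v)=g(w)$, we see that the $(i,j)$ entry of the matrix in (\ref{eqDet}) is
\[
\langle h_i,f^tg^{-j}\rangle-\Lambda(h_i,f^tg^{-j}).
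\]
Let $\psi_j(w)=(1-w)^{-j}$. The principal part of $f^tg^{-j}$ at $1$ is $\psi_j$ plus a combination of $\psi_1,\ldots,\psi_{j-1}$. By (a) and column operations, we can replace $f^tg^{-j}$ by $\psi_j$ without changing the determinant.

For $1\leq i,j\leq N$ and $\xi\in E$, define four matrices by
\begin{align*}
A_{ij}&=\langle h_i,\psi_j\rangle, & h_i&\equiv\sum_{\xi}P_{i\xi}\,e_\xi,\\
Q_{\xi j}&=\Lambda(e_\xi,\psi_j), & e^*_\xi&=\sum_{j}\psi_jB_{j\xi}+(\text{analytic at }1).
\end{align*}
Here we use (c), so that for $n_{k-1}<i\leq n_k$ row $i$ of $P$ is supported in level $k$. The matrix $A$ is triangular with unit diagonal. By (b) the probability equals $\det(A-PQ)$, and by (a) we have $K_0=QB$. We claim that
\begin{equation}\label{eqKey}
PT=AB.
\end{equation}
Let $n_{k-1}<i\leq n_k$ and let $\xi'$ be in level $l$. By (b) and (a),
\[
(PT)_{i\xi'}=\Id(k\leq l)\Res_{w=0}\,h_ie^*_{\xi'},\qquad (AB)_{i\xi'}=-\Res_{w=1}\,h_ie^*_{\xi'},
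\]
where
\[
h_ie^*_{\xi'}=(1-w)^{i-1-n_l}\,w^{-\hat a_k-r(\xi')-1}.
\]
If $l<k$, then $i>n_l$, there is no pole at $1$, and both entries vanish. If $l\geq k$, then $i\leq n_l$ and $r(\xi')\geq-\hat a_l\geq-\hat a_k$. Both exponents are at most $-1$, so the two residues add up to zero. This proves (\ref{eqKey}).

Since $\det A=\det T=1$, we conclude that
\[
\det(A-PQ)=\det(\Id-BT^{-1}Q)=\det(\Id-T^{-1}QB)=\det(T-K_0),
\]
which is (\ref{eqFinite}).

\medskip\noindent\emph{General thresholds.}
If $\hat a_k<\hat a_{k+1}$, the $k$th condition follows from the next one and can be dropped. On the right side of (\ref{eqFinite}), let $\xi$ be in level $k$. By (c), $e_\xi$ is congruent to a combination of the functions of level $k+1$. Subtract the same combination of rows from row $\xi$ of $T-K_0$. By (\ref{eqTK}) and (b), what remains is row $\xi$ of the identity matrix. Thus level $k$ can be dropped too, and repeating this leads to the ordered case.
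\end{proof}

\begin{rem}\label{RemCompare}
The lower cutoff in $E$ can be removed. If $r(\xi)\geq(d-1)N$, row $\xi$ of $K_0$ vanishes, while $\phi(\xi,\xi')\neq 0$ requires $n'>n$ and $r(\xi')\geq r(\xi)$. So every principal minor of $K$ containing such points has a zero row. To recover the kernel of~\cite{BFP07}, replace $x$ by $x+d(n-1)+1$, and likewise $x'$, and take $v-1$ as the variable of integration in (\ref{eqK0}). The map $w\mapsto v$ is $(d-1)$-to-one near $0$, which produces their sum over roots.\footnote{The exponent of $1+u_i(v)$ in their Theorem~2.1 comes out as $x_1+n_1-1$, in agreement with their Corollary~2.2. The version of November 2006 prints $x_1+n_1+1$.}
\end{rem}

\section{Asymptotic analysis}\label{SectAsympt}
\subsubsection*{Proof of Theorem~\ref{ThmMain}}
Fix $u_1<\ldots<u_m$ and $s_1,\ldots,s_m$, and let $L=1+\max_k|s_k|$. From now on $t$ is large, and $c,C$ denote positive constants that depend only on $p$, $d$, $L$ and the $u_k$. Put
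\[
\e=\frac{1}{\kappa t^{1/3}},\qquad n_k=n(u_k,t),\qquad x(s)=\lceil\lambda t-s/\e\rceil.
\]
By (\ref{eqRescaled}),
\begin{equation}\label{eqDn}
n_l-n_k=\frac{2(u_l-u_k)}{d(d-1)\e^2}+\Or(1).
\end{equation}
The conjugated and rescaled kernel is
\begin{equation}
K^\resc(k,s;l,s')=\e^{-1}g(\theta)^{n_l-n_k}\,\theta^{x(s)-x(s')}K(n_k,x(s);n_l,x(s')),
\end{equation}
and $K_0^\resc$, $\phi^\resc$ are defined in the same way. We need one statement about each. In both, $\tau=u_l-u_k$.

\begin{prop}[Main part]\label{PropMain}
For all $k,l$ and all $s,s'\geq-L$ we have $|K_0^\resc(k,s;l,s')|\leq Ce^{-s}$ and
\[
\lim_{t\to\infty}K_0^\resc(k,s;l,s')=\Ai(s+s'+\tau^2)\,e^{\tau(s+s')+2\tau^3/3}.
\]
\end{prop}

\begin{prop}[Diffusive part]\label{PropHeat}
For $k<l$ and all $s,s'\in\R$ we have $|\phi^\resc(k,s;l,s')|\leq Ce^{-|s-s'|}$ and
\[
\lim_{t\to\infty}\phi^\resc(k,s;l,s')=\frac{e^{-(s-s')^2/(4\tau)}}{\sqrt{4\pi\tau}}.
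\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
The event $X_t(u_k)\leq s_k$ is the event $J_{n_k}(t)\geq a_k$ for an integer $a_k=\lambda t-s_k/\e+\Or(1)$. The set $I_k=\{s:(n_k,x(s))\in E\}$ is an interval whose endpoints tend to $s_k$ and $+\infty$. The function $x(s)$ takes each integer value on an interval of length $\e$. Expanding (\ref{eqFinite}) in principal minors, we therefore find that the probability equals
\begin{equation}\label{eqSeries}
\sum_{r\geq 0}\frac{(-1)^r}{r!}\sum_{k_1,\ldots,k_r=1}^m\int_{I_{k_1}}\!\dx\sigma_1\cdots\int_{I_{k_r}}\!\dx\sigma_r\,
\det\big[K^\resc(k_i,\sigma_i;k_j,\sigma_j)\big]_{i,j=1}^r.
\end{equation}
Let $\delta=1/(m+1)$. For $s,s'\geq-L$ the two propositions give
\[
e^{\delta(ks-ls')}\,|K^\resc(k,s;l,s')|\leq Ce^{-\delta s}.
\]
For the main part this holds because $1-\delta k\geq\delta$. For the diffusive part, write $ks-ls'=l(s-s')-(l-k)s$ and use $\delta l<1$ and $l-k\geq 1$. The factor $e^{\delta(ks-ls')}$ is a conjugation. Hence, by Hadamard's inequality, the determinant in (\ref{eqSeries}) is at most $C^rr^{r/2}\prod_ie^{-\delta\sigma_i}$ in absolute value. Since $\sum_rC^rr^{r/2}/r!<\infty$ for every $C$, dominated convergence applies, and (\ref{eqSeries}) tends to (\ref{eqAiry1}).
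\end{proof}

\subsubsection*{Proof of the bound and the limit for the diffusive part}
In both remaining proofs we substitute $w=\theta e^{-\zeta}$ with $\zeta=\alpha+\I\beta$. An anticlockwise integral $\oint\dx w/w$ becomes $\int\dx\zeta$, with $\beta$ increasing from $-\pi$ to $\pi$. Let
\begin{equation}\label{eqG}
G(\zeta)=\frac{g(w)}{g(\theta)}=e^{-(d-1)\zeta}\big(d-(d-1)e^{-\zeta}\big)=1-\frac{d(d-1)}{2}\zeta^2+\Or(\zeta^3).
\end{equation}
Its modulus is given by
\begin{equation}\label{eqModG}
|G(\alpha+\I\beta)|^2=G(\alpha)^2+2d(d-1)e^{-(2d-1)\alpha}(1-\cos\beta).
\end{equation}
From (\ref{eqDn}) and (\ref{eqG}) we get, for all $k,l$,
\begin{equation}\label{eqGpower}
G(\pm\e)^{n_k-n_l}\leq C,\qquad G(\zeta)^{n_k-n_l}\to e^{\tau Z^2}\quad\text{if }\zeta/\e\to Z.
\end{equation}
Finally, define $\hat s$ by $x(s)=\lambda t-\hat s/\e$, so that $|\hat s-s|\leq\e$.

\begin{proof}[Proof of Proposition~\ref{PropHeat}]
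Compute the residue (\ref{eqPhi}) on the circle $|w|=\theta e^{\mp\e}<1$. This gives
\[
\phi^\resc(k,s;l,s')=\frac{1}{2\pi}\int_{-\pi/\e}^{\pi/\e}\dx y\,G(\e Z)^{n_k-n_l}e^{-(\hat s-\hat s')Z},\qquad Z=\pm1+\I y,
\]
where we take the upper sign if $s\geq s'$ and the lower sign otherwise. By (\ref{eqModG}), $|G(\e Z)|\geq G(\pm\e)e^{c\e^2y^2}$ on the range of integration. As $n_l-n_k\geq c\e^{-2}$, the integrand is bounded by $Ce^{-|s-s'|}e^{-cy^2}$. It converges to $e^{\tau Z^2-(s-s')Z}$. The bound follows, and so does the limit, by dominated convergence and a Gaussian integration.
\end{proof}

\subsubsection*{Proof of the bound and the limit for the main part}
Write $v(w)=\theta e^{\eta}$, using the principal logarithm. By (\ref{eqV}),
\begin{equation}\label{eqEta}
G(-\eta)=G(\zeta),\qquad 0<\Re\eta<\ln 3.
\end{equation}
With $H(\zeta)=f(\theta e^{-\zeta})e^{\lambda\zeta}$, formula (\ref{eqK0}) becomes
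\begin{equation}\label{eqInt}
K_0^\resc(k,s;l,s')=\frac{1}{2\pi\I}\int\frac{\dx\zeta}{\e}\Big(\frac{H(\zeta)}{H(-\eta)}\Big)^t
G(\zeta)^{n_k-n_l}\,e^{-(\hat s\zeta+\hat s'\eta)/\e}\,e^{-\zeta-\eta}.
\end{equation}
The contour may be any one whose image in the $w$-plane is a simple loop around $0$ that lies, together with its interior, in $\Omega$. We choose the level curve $|G(\zeta)|=G(\e)$. The first of the next two lemmas describes this curve, and the second controls the $t$th power on it.

\begin{lem}\label{LemCurve}
For each $\beta\in[-\pi,\pi]$ there is a unique $\alpha=\alpha(\beta)\geq\e$ such that $\zeta=\alpha+\I\beta$ satisfies $|G(\zeta)|=G(\e)$. These points form a smooth contour admissible in (\ref{eqInt}), and
\begin{equation}\label{eqCurveBounds}
c|\beta|\leq\alpha\leq C,\qquad |\dx\zeta/\dx\beta|\leq C.
\end{equation}
Let $Z(y)=\sqrt{1+y^2}+\I y$. If $\beta=\e y$ with $y$ fixed, then as $t\to\infty$,
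\begin{equation}\label{eqCurveLimit}
\zeta/\e\to Z(y),\qquad \eta/\e\to Z(y),\qquad \dx\zeta/\dx\beta\to Z'(y).
\end{equation}
\end{lem}

\begin{lem}\label{LemH}
Let $\Delta=\Re(\zeta+\eta)$. Everywhere on this contour,
\begin{equation}\label{eqHbound}
|H(\zeta)/H(-\eta)|\leq\exp(-c\Delta^3+C\e^2\Delta).
\end{equation}
If $\beta=\e y$ with $y$ fixed, then $(H(\zeta)/H(-\eta))^t\to e^{Z(y)^3/3}$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{PropMain}]
Parametrize (\ref{eqInt}) by $y=\beta/\e$. We have $\hat s,\hat s'\geq-2L$, $\Re\zeta\geq\e$ and $\Re\eta>0$. Hence $|e^{-\zeta-\eta}|\leq 1$ and
\[
\Re(\hat s\zeta+\hat s'\eta)\geq(\hat s+2L)\e-2L\Delta.
\]
The power of $G$ has constant modulus on the contour, bounded by (\ref{eqGpower}). Since $t=(\kappa\e)^{-3}$, (\ref{eqCurveBounds}) and (\ref{eqHbound}) show that the integrand with respect to $\dx y$ is at most
\[
Ce^{-s}\exp\big(-c(\Delta/\e)^3+C\Delta/\e\big)\leq Ce^{-s}e^{-\Delta/\e}\leq Ce^{-s}e^{-c|y|}.
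\]
In the last step we used $\Delta\geq\alpha\geq c|\beta|$. This proves the bound. It also justifies dominated convergence, so by (\ref{eqGpower}) and the two lemmas,
\[
\lim_{t\to\infty}K_0^\resc(k,s;l,s')=\frac{1}{2\pi\I}\int\dx Z\,e^{Z^3/3+\tau Z^2-(s+s')Z},
\]
along the hyperbola $Z(y)$ from $e^{-\I\pi/4}\infty$ to $e^{\I\pi/4}\infty$. On a path with these directions, $\frac{1}{2\pi\I}\int\dx Y\,e^{Y^3/3-xY}=\Ai(x)$. The substitution $Z=Y-\tau$ gives the stated limit.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemCurve}]
On the real axis $(G^2)'=-2d(d-1)\rho$, where
\[
\rho(\alpha)=G(\alpha)e^{-(d-1)\alpha}(1-e^{-\alpha}).
\]
The function $\rho$ is positive for $\alpha>0$, and $\rho(\alpha)/\alpha\to 1$ as $\alpha\to 0$. Thus (\ref{eqModG}) has a strictly negative derivative in $\alpha>0$. It is at least $G(\e)^2$ at $\alpha=\e$, and tends to $0$ as $\alpha\to\infty$, uniformly in $\beta$. So $\alpha(\beta)$ exists and is unique, smooth and even. It is bounded by a constant, because $G(\e)\geq G(1)$. For $\alpha\geq\alpha(\beta)$ we have $|w|<\theta$ and $|G|\leq G(\e)<1$, so the contour is admissible.

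The equation of the curve, and the result of differentiating it, are
\begin{equation}\label{eqCurve}
\int_\e^\alpha\rho(a)\,\dx a=\frac{1-\cos\beta}{e^{(2d-1)\alpha}},\qquad
\alpha'=\frac{\sin\beta}{e^{(2d-1)\alpha}\rho(\alpha)+(2d-1)(1-\cos\beta)}.
\end{equation}
On the bounded range in question, $ca\leq\rho(a)\leq Ca$. Hence $c\beta^2\leq\alpha^2-\e^2\leq C\beta^2$ and $|\alpha'|\leq C|\beta|/\alpha\leq C$, which proves (\ref{eqCurveBounds}). For $\beta=\e y$ we get $\alpha=\Or(\e)$, and then (\ref{eqCurve}) gives $\alpha^2/\e^2\to 1+y^2$ and $\alpha'\to y/\sqrt{1+y^2}$.

It remains to treat $\eta$. Since $0$ is a non-degenerate critical point of $G$, the equation $G(-\tilde\eta)=G(\zeta)$ has a solution $\tilde\eta=\zeta+\Or(\zeta^2)$. As $\Re Z(y)>0$, the number $1-\theta e^{\tilde\eta}=1/d-\theta\e Z(y)+o(\e)$ has modulus less than $1/d$ for large $t$. By the uniqueness in (\ref{eqV}), $\eta=\tilde\eta$.
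\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemH}]
For every complex $w$,
\begin{equation}\label{eqStewart}
|f(w)|^2=q+p|w|^2-pq|1-w|^2.
\end{equation}
Let $\gamma=G(\e)^2=1-\Or(\e^2)$. Consider any point with real part $a\in\R$ at which $|G|^2=\gamma$. The corresponding $w$ satisfies $|w|=\theta e^{-a}$ and $|1-w|^2=\gamma d^{-2}e^{2(d-1)a}$. So at this point $|H|^2$ equals
\[
\Phi(a)=e^{2\lambda a}\big(q+p\theta^2e^{-2a}-pq\gamma d^{-2}e^{2(d-1)a}\big).
\]
By (\ref{eqEta}), this applies to both $\zeta$ and $-\eta$. Using $p\theta(1-\lambda)=q\lambda$ and $p(\lambda+d-1)=d\lambda$, we find
\begin{equation}\label{eqAMGM}
-\Phi'(a)=2q\lambda e^{2\lambda a}\Big(\frac{d-1}{d}\,e^{-2a}+\frac{\gamma}{d}\,e^{2(d-1)a}-1\Big).
\end{equation}
With $1$ in place of $\gamma$, the bracket has a positive second derivative and vanishes at $a=0$ together with its first derivative. Thus $-\Phi'(a)\geq ca^2-C\e^2$ for $a$ in a bounded interval. Integrating from $-\Re\eta$ to $\Re\zeta$ yields
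\[
|H(-\eta)|^2-|H(\zeta)|^2\geq c\Delta^3-C\e^2\Delta.
\]
The number $|H(-\eta)|=|f(v)|e^{-\lambda\Re\eta}$ lies between two positive constants. Dividing by its square and using $1+x\leq e^x$ gives (\ref{eqHbound}).

For the limit, note that with $w=\theta e^{-\zeta}$,
\[
\frac{H'(\zeta)}{H(\zeta)}=\frac{pqd\,(\theta-w)}{(d-p)f(w)},\qquad \frac{G'(\zeta)}{G(\zeta)}=-\frac{d\,(\theta-w)}{1-w}.
\]
Let $\nu=pq/(d-p)^2$, and define $S=\ln H+\nu\ln G$ near $0$. Then
\[
S'(\zeta)=\frac{\nu d^2(\theta-w)^2}{(1-w)f(w)}=\frac{\kappa^3}{2}\zeta^2+\Or(\zeta^3).
\]
Since $G(\zeta)=G(-\eta)$, we conclude from (\ref{eqCurveLimit}) that
\[
t\ln\frac{H(\zeta)}{H(-\eta)}=t\big(S(\zeta)-S(-\eta)\big)=\frac{\zeta^3+\eta^3}{6\e^3}+\Or(\e)\longrightarrow\frac{Z(y)^3}{3}.\qedhere
\]
\end{proof}

\end{document}
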